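# A short proof of the Mütze–Weber theorem on 2-factors in the middle levels graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mütze and Weber constructed $2^{\binom n2}$ distinct 2-factors of the middle levels graph of the $(2n+1)$-cube. All their cycle lengths are multiples of $4n+2$, and in one of the factors the cycles correspond to plane trees. We give a short proof for the whole family. It is a single induction, based on the observation that two adjacent central levels of an even-dimensional cube split into Dyck words and copies of smaller middle levels graphs.

## 1. Introduction

All words are binary. The *height* $h(w)$ of a word $w$ is its number of 1s minus its number of 0s, and $h_t(w)$ is the height of its prefix of length $t$. A word is *nonnegative* if no prefix has negative height. A *Dyck word* is a nonnegative word of height 0. Let $D_n$ be the set of Dyck words of length $2n$, and let $D=\bigcup_{n\ge0}D_n$. This includes the empty word $\varepsilon$. Appending a word to a set or a path means appending it to each element or vertex.

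Every nonempty Dyck word is uniquely of the form $1u0v$ with $u,v\in D$, and also uniquely of the form $u1v0$. Hence, for $n\ge1$,
$$r(1u0v)=u1v0$$
defines a permutation of $D_n$. In the usual encoding of ordered rooted trees by Dyck words, $r$ moves the root to its first child. The orbits of $r$ are the *plane trees* with $n$ edges.

The *middle levels graph* $G_n$ has as vertices the words of length $2n+1$ and height $\pm1$. Two words are adjacent if they differ in one position.

**Theorem 1** (Mütze and Weber [1, Section 2.2 and Theorems 6, 10, 13]). *Let $n\ge1$. For each sequence $\alpha=(\alpha_1,\dots,\alpha_n)$ with $\alpha_m\in\{0,1\}^{m-1}$, the graph $C_n=C_n(\alpha)$ constructed in Section 3 has the following properties.*

**(a)** *It is a 2-factor of $G_n$. Every cycle meets $D_n0$, and consecutive visits to $D_n0$ are exactly $4n+2$ steps apart. In particular, all cycle lengths are multiples of $4n+2$.*

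**(b)** *The $2^{\binom n2}$ sequences $\alpha$ give distinct 2-factors.*

**(c)** *If every $\alpha_m$ is zero, the cycles correspond bijectively to the plane trees with $n$ edges. The cycle of an orbit $O$ of $r$ has length $(4n+2)|O|$. The shortest length is $2(4n+2)$ for $n\ge2$, and the longest is $2n(4n+2)$ for $n\ge4$. A $(1-o(1))$-fraction of the cycles have length $2n(4n+2)$.*

Section 5 verifies that these are exactly the graphs of [1].

### Earlier proofs

The proof in [1] constructs paths simultaneously in all upper layers of the $2n$-cube. It identifies their first, second and last vertices by comparing three coupled recursions with recursions for lattice paths. A further induction over all layers gives the path lengths, and another handles the zero parameters. Mütze's proof of the middle levels conjecture [2] reproduces this construction and its correctness proof. The algorithmic version of Mütze and Nummenpalo [3] also recurses through all upper layers.

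Shorter arguments are known for a single 2-factor whose cycles correspond to plane trees. Gregor, Mütze and Nummenpalo [4] use lexical matchings and bit-flip sequences. The simplest is in Mütze's "book proof" [5], which uses invariance under cyclic shifts. Neither treats the parametrized family, where this invariance already fails for $n=2$ (see the example in Section 3). As far as I know, the argument of [1, 2] is the only previous proof of the full theorem.

### What is new

The new ingredient is the use of the decomposition in Lemma 2 to drive the induction. It removes the upper layers, the recursions for sets of end vertices, and the separate induction for path lengths. Part (a) becomes a single short induction, and (b) and (c) are read off from it. No result of [1–5] is used.

The maps $f$, the gluing and cutting operations, and the test word in the proof of (b) come from [1]. Lemma 3 is their Lemma 2, with a shortened proof. The calculation of $r$ in (c) also appears in [1, 4]. Splitting a word at its last unmatched 1 is familiar from the bracketing of Greene and Kleitman [6].

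Section 6, which is not needed for Theorem 1, gives two by-products. One is a proof of the parity formula stated without proof in [1]. The other is a doubly exponential family of 2-factors satisfying (a).

## 2. Two lemmas

Let $n\ge1$. Let $H_n$ be the subgraph of the cube induced by the words of length $2n$ and height 0 or 2.

**Lemma 2.** *The set $V(H_n)$ is the disjoint union of $D_n$ and the sets*
$$V(G_m)\,1v\qquad(0\le m<n,\ \ v\in D_{n-1-m}).$$

*Proof.* All these sets lie in $V(H_n)$. A word $w\in V(H_n)$ is a Dyck word exactly when it has no suffix of positive height. A suffix has the form $1v$ with $v\in D$ exactly when it is the shortest suffix of positive height. So either $w\in D_n$, or $w=z1v$ for a unique $v\in D$, but not both. In the second case $h(z)=h(w)-1=\pm1$. ∎

Write $w^*$ for the reversed complement of $w$. On words of length $2n$, let $\pi$ swap positions $2i$ and $2i+1$ for every $i$ with $\alpha_n(i)=1$. Put
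$$f(w)=\pi(w)^*,\qquad E_n=\{a01b:\ a,b\in D,\ |a|+|b|=2n-2\}.$$
A word in $E_n$ determines $a$ and $b$, because $a0$ is its only prefix of negative height. The map $f$ is an automorphism of the cube that negates height. Splitting by the last letter therefore gives
$$V(G_n)=V(H_n)\,0\ \sqcup\ f(V(H_n))\,1.\tag{1}$$

**Lemma 3.** *The map $f$ permutes $D_n$ and permutes $E_n$. If it sends $a01b\in E_n$ to $a'01b'$, where $a,b,a',b'\in D$, then $|a|=|b'|$.*

*Proof.* For $w$ of length $2n$ and height 0, let $B(w)$ be the set of odd $t$ with $h_t(w)<0$. A negative height at an even time is at most $-2$, so it puts both neighbouring times in $B(w)$. Hence $w\in D_n$ exactly when $B(w)$ is empty, and $w\in E_n$ exactly when $B(w)$ has one element. For $w=a01b$, that element is $|a|+1=2n-1-|b|$.

The swaps do not change heights at odd times, so $h_t(f(w))=h_{2n-t}(w)$ for odd $t$. Thus $B(f(w))=\{2n-t:t\in B(w)\}$, and all claims follow. ∎

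## 3. The construction and the proof of (a)

We construct $C_n$ together with paths satisfying the following statement.

> $(I_n)$ The vertices of $G_n$ are partitioned into paths $T(u)$, $u\in D_n$. The path $T(u)$ has $2|u|+2$ vertices and runs from $1u$ to $g(u)0$, where $g$ is a permutation of $D_n$.

For $n=0$, take $T(\varepsilon)=(1,0)$. Now let $n\ge1$ and assume $(I_m)$ for all $m<n$.

**Step 1: cover $H_n$.** For $x=1u0v\in D_n$, define
$$P(x)=\bigl(1u0v,\ \ T(u)\,1v\bigr).\tag{2}$$
Its second vertex $1u1v$ is adjacent to its first, so this is a path. It has $2|u|+3$ vertices and ends at
$$\lambda(x)=g(u)\,01\,v.$$
By Lemma 2, the paths $P(x)$ partition $V(H_n)$. Since $g$ permutes each $D_m$ with $m<n$, the map $\lambda:D_n\to E_n$ is a bijection.

**Step 2: glue.** By Lemma 3, for each $x=1u0v\in D_n$ there is a unique $\hat x=1\hat u0\hat v\in D_n$ with
$$f(\lambda(\hat x))=\lambda(x),\tag{3}$$
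and it satisfies $|\hat u|=|v|$. Both $x\mapsto\hat x$ and $\rho(x):=f(\hat x)$ are permutations of $D_n$.

Let $S(x)$ traverse $P(x)0$ forwards and then $f(P(\hat x))1$ backwards. By (3), this is a path from $x0$ to $\rho(x)1$. Its number of vertices is
$$(2|u|+3)+(2|v|+3)=4n+2.$$
By (1), the paths $S(x)$ partition $V(G_n)$.

Define $C_n$ by joining the last vertex $\rho(x)1$ of each $S(x)$ to the first vertex $\rho(x)0$ of $S(\rho(x))$. This is a 2-factor whose cycles correspond to the orbits of $\rho$. The vertices in $D_n0$ are exactly the first vertices of the paths $S(x)$, so (a) holds.

**Step 3: cut.** Delete from $C_n$ the first edge of each $S(x)$, that is, the edges
$$\{1u0v0,\ 1u1v0\},\qquad 1u0v\in D_n.\tag{4}$$
For each $x=1u0v$, this leaves a path with $4n+2$ vertices from $1u1v0=1r(x)$ to $\rho(x)0$. Call it $T(r(x))$. Then $(I_n)$ holds with $g=\rho\circ r^{-1}$. This completes the induction and proves (a). ∎

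**Example.** For $n=1$ we get $T(10)=(110,010,011,001,101,100)$. Hence
$$P(1010)=(1010,1110,0110),$$
$$P(1100)=(1100,1101,0101,0111,0011,1011,1001).$$
For $\alpha_2=(0)$, the factor $C_2$ is a 20-cycle. For $\alpha_2=(1)$, it consists of two 10-cycles. The latter factor contains the edge $\{11000,11010\}$ but not its cyclic shift $\{10001,10101\}$.

## 4. Proofs of (b) and (c)

### Proof of (b)

There is only one sequence for $n=1$. By induction, it suffices to show that $C_n$ determines $C_{n-1}$ and $\alpha_n$ for $n\ge2$.

By (2), the subgraph of $C_n$ induced by $V(G_{n-1})10$ consists of the paths $T(u)10$, $u\in D_{n-1}$. Remove the suffix $10$ and restore the edges (4) for $n-1$, which do not depend on the parameters. This recovers $C_{n-1}$.

Let $U=\{1u1v:1u0v\in D_n\}$ be the set of second vertices of the paths $P(x)$. It does not depend on the parameters, and all nonempty prefixes of its words have positive height. The neighbours of $D_n1$ in $C_n$ that end in 1 form the set $f(U)1$. So $C_n$ determines $\pi(U)$.

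Suppose that $\alpha_n$ and $\alpha_n'$ give $\pi(U)=\pi'(U)$. Since $w=1(10)^{n-1}1$ lies in $U$ and $\pi'$ is an involution, we have $\pi'\pi(w)\in U$. If $\alpha_n(i)\ne\alpha_n'(i)$, then $h_{2i}(\pi'\pi(w))=0$, a contradiction. ∎

### Proof of (c)

Here $f(w)=w^*$. We show by induction that $g$ is the identity, as it is on $D_0$.

If this holds below $n$, then $\lambda(1u0v)=u01v$. Thus (3) is solved by $\hat x=1v^*0u^*$, and
$$\rho(x)=(1v^*0u^*)^*=u1v0=r(x).$$
So $g=\rho\circ r^{-1}$ is also the identity on $D_n$. By Step 2, the cycles correspond to the orbits $O$ of $r$ and have lengths $(4n+2)|O|$.

The remaining assertions are standard facts about plane trees, which we prove for completeness. Place the $2n$ positions of a Dyck word on a circle, and join each 1 to its matching 0. This identifies $D_n$ with the noncrossing perfect matchings, and $r$ rotates the picture by one position. So all orbit sizes divide $2n$.

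*Shortest cycles.* Let $n\ge2$. Every such matching joins two consecutive points, so none is fixed by $r$. The orbit of $(10)^n$ has size 2.

*Longest cycles.* Let $n\ge4$. The matching of $1010\,1^{n-2}0^{n-2}$ has exactly three chords joining consecutive points. Their cyclic spacings are $2,n-1,n-1$. No nontrivial rotation preserves them, so the orbit has size $2n$.

*Almost all cycles.* Label each point $1$, $0$ or $\diamond$ according as its partner is fewer than, more than, or exactly $n$ steps ahead. The labels determine the matching: pair the opposite $\diamond$s, and match the 1s and 0s cyclically as brackets. In an orbit of size $d<2n$, the labels have period $d\le n$. Hence there are at most $\sum_{d\le n}3^d=O(3^n)$ such orbits. The total number of orbits is at least $|D_n|/(2n)=4^{n-o(n)}$. ∎

## 5. These are the factors of Mütze and Weber

This section only compares definitions. Our $\alpha_n$ and $C_n$ are called $\alpha_{2n}$ and $\mathcal C_{2n+1}$ in [1], and the map $f$ is the same. Write $\mathcal P_{n,j}$ for their path family $\mathcal P_{2n}(n+j,n+j+1)$, which is empty for $j\ge n$. They set $\mathcal P_{1,0}=\{(10,11,01)\}$ and
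$$
\begin{aligned}
\mathcal P_{n+1,j}&=\mathcal P_{n,j+1}\,00\ \cup\ \mathcal P_{n,j}\,10\ \cup\ \mathcal P_{n,j}\,01\ \cup\ \mathcal P_{n,j-1}\,11\qquad(j\ge1),\\
\mathcal P_{n+1,0}&=\mathcal P_{n,1}\,00\ \cup\ \mathcal P_{n,0}\,10\ \cup\ \mathcal P'_{n+1}.
\end{aligned}\tag{5}
$$
Their factor consists of $\mathcal P_{n,0}\,0$, $f(\mathcal P_{n,0})\,1$, and the edges $\{w0,w1\}$ for all end vertices $w$ of paths in $\mathcal P_{n,0}$. To obtain $\mathcal P'_{n+1}$, they delete from this factor the first edge of each path of $\mathcal P_{n,0}\,0$. Each remaining path $T$ starts at the second vertex $s$ of a deleted edge, and is replaced by $(s0,\,T1)$.

We claim that
$$\mathcal P_{n,j}=\bigl\{(1u0v,\ T(u)1v):\ u\in D,\ v\text{ nonnegative},\ h(v)=2j,\ |u|+|v|=2n-2\bigr\}.\tag{6}$$
For $j=0$, this says that their paths are the paths (2), and hence that their factor is $C_n$.

The claim holds for $n=1$. Suppose it holds for $n$. By Step 3,
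$$\mathcal P'_{n+1}=\{(1u0,\,T(u)1):u\in D_n\},$$
which supplies the paths in (6) for $n+1$ with $v$ empty. The nonempty nonnegative words $v$ of height $2j$ are the words $v'00$, $v'10$, $v'01$, $v'11$, where $v'$ is nonnegative of height $2j+2$, $2j$, $2j$, $2j-2$ respectively, and the last two forms are omitted when $j=0$. These are exactly the other terms of (5). ∎

## 6. Two by-products

Let $K_m=|D_m|=\frac1{m+1}\binom{2m}m$. In this section we use three classical facts:

- $K_m$ is odd exactly when $m+1$ is a power of 2, where $1=2^0$ counts as a power of 2.
- There are $\binom n{\lfloor n/2\rfloor}$ nonnegative words of length $n$.
- The series $K(t)=\sum_m K_mt^m$ satisfies $1-2tK(t)=\sqrt{1-4t}$.

### The parity of the number of cycles

The following is [1, Theorem 14]. For its proof, [1] refers to Heindl's thesis [7], which I have not seen.

**Proposition 4.** *Let $J$ be the set of $i\in\{1,\dots,n-1\}$ such that $i$ and $n-i$ are both powers of 2. The number $c$ of cycles of $C_n$ satisfies*
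$$c\equiv\mathbf 1[n\text{ is a power of }2]+\sum_{i\in J}\alpha_n(i)\pmod 2.$$

*Proof.* Put $X_n=D_n\cup E_n$, so $|X_n|=2K_n$. By (3), $\rho=f\circ(\lambda^{-1}f^{-1}\lambda)$. Therefore
$$(-1)^{K_n-c}=\operatorname{sgn}\rho=\operatorname{sgn}(f|_{D_n})\operatorname{sgn}(f|_{E_n})=\operatorname{sgn}(f|_{X_n}).$$
The map $f$ is a product of $*$ and the chosen swaps, all of which are involutions of $X_n$ by Lemma 3. Suppose that $*$ has $F$ fixed points in $X_n$, so that it exchanges $K_n-F/2$ pairs. Suppose that the $i$th swap exchanges $t_i$ pairs. Then
$$c\equiv F/2+\sum_i\alpha_n(i)\,t_i\pmod 2.$$

The number $t_i$ counts words of $X_n$ with $10$ in positions $2i,2i+1$. Deleting these letters removes one of the two equal heights $h_{2i-1},h_{2i+1}$ from the list of heights at odd times. By the proof of Lemma 3, this is a bijection onto the words of $X_{n-1}$ with $h_{2i-1}>0$. So $t_i=2K_{n-1}-K_{i-1}K_{n-i-1}$, which is odd exactly when $i\in J$.

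The fixed points of $*$ are the words $ww^*$ with $w$ nonnegative of length $n$ and, for odd $n$, the words $a01a^*$ with $a\in D_{(n-1)/2}$. For $n=2k$, this gives $F/2=\frac12\binom{2k}k=(2k-1)K_{k-1}$. For $n=2k+1$, it gives $F/2=\frac12\bigl(\binom{2k+1}k+K_k\bigr)=\binom{2k}k$. In both cases, $F/2$ is odd exactly when $n$ is a power of 2. ∎

### A larger family

**Proposition 5.** *Let $n\ge2$ and $N=|V(G_n)|$. At least $2^{N/64}$ distinct 2-factors of $G_n$ satisfy Theorem 1(a).*

*Proof.* Call any family of paths satisfying $(I_m)$ a *system*. Step 1 remains valid if a separate system is chosen for each suffix $v$. Step 2 remains valid if the two halves in (1) use independent outcomes of Step 1, with the corresponding map $\lambda$ on each side of (3).

As in the proof of (b), the resulting factor determines $\alpha_n$. It therefore determines both outcomes of Step 1, and hence all the chosen systems. Distinct factors give distinct systems in Step 3. We thus obtain $2^{\ell_n}$ factors and systems, where $\ell_0=0$ and
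$$\ell_n=n-1+2\sum_{m<n}K_{n-1-m}\,\ell_m\qquad(n\ge1).$$
It follows that
$$\sum_n\ell_nt^n=\frac{t^2}{(1-t)^2\sqrt{1-4t}},$$
and so $\ell_n\ge\binom{2n-4}{n-2}\ge\frac1{64}\binom{2n+2}{n+1}=N/64$. ∎
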